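# Conductance peaks of a chaotic quantum dot at arbitrary coupling to the leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the heights of the conductance peaks of a chaotic quantum dot at zero temperature, without assuming that the resonances are isolated. The result is exact within random matrix theory. It holds for any coupling strength and any number of correlated or inequivalent channels, with or without time-reversal symmetry. For pointlike leads and broken time-reversal symmetry it is an explicit integral of elementary functions, which interpolates between the known resonance law and ideal contacts. We also find the exponent of the distribution at small heights $g$. For $N$-point leads in the unitary class, resonance theory gives $g^{N-1}$. At every fixed nonzero coupling the exponent is instead $(6N^2-5)/4$ for $N\le4$ and $N^2+2N-1$ for $N\ge5$.

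## I. Introduction

The conductance of a small coherent conductor passes through an irregular sequence of maxima as the Fermi energy is varied. When the contacts are nearly closed, each level of the conductor produces a Breit–Wigner peak whose height is fixed by two partial widths. As the contacts open, the resonances overlap and interfere. The peaks remain easy to measure, but they can no longer be assigned to individual levels.

The statistics of isolated resonances is well understood. Peak heights for pointlike contacts were treated in Refs. [1,2]. Mucciolo, Prigodin, and Altshuler [3] considered extended contacts. They solved the case of two correlated points, and found that leads of $N$ independent points give a distribution proportional to $g^{N-1}$ at small heights. Alhassid and Lewenkopf [4] then solved the problem for any number of correlated and inequivalent channels in both symmetry classes. All these results take the widths to first order in the coupling.

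For the level widths this restriction has been removed [5,6]; Ref. [7] is a recent review. To our knowledge it has not been removed for the peak heights. At finite coupling the number of maxima has been estimated by treating the conductance as a Gaussian process [8,9], and studied in microwave experiments [10]. The obstacle to an exact treatment is that a maximum involves the second energy derivative of the scattering matrix $S$. The joint distribution of $S$ and its first derivative was found by Brouwer, Frahm, and Beenakker [11] for ideal leads, and by Grabsch, Savin, and Texier [12] for nonideal ones.

Here we extend that joint distribution to the second derivative and insert it into Rice's formula. This gives the distribution of peak heights at any coupling, Eq. (14), and an explicit form for pointlike leads, Eqs. (19) and (20). We then derive the small-height exponent for leads of any size, Eq. (24). It differs from the resonance exponent however weak the coupling is.

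The paper is arranged as follows. Section II defines the model. The derivatives of $S$ are treated in Sec. III and the peak distribution in Sec. IV. Pointlike leads are the subject of Sec. V and extended leads that of Sec. VI. Section VII contains our conclusions.

## II. Formulation of the problem

We consider noninteracting electrons at zero temperature in a chaotic dot with mean level spacing $\Delta$. Time-reversal symmetry is either present ($\beta=1$) or broken ($\beta=2$). For $\beta=1$, "Hermitian" means real symmetric. The two leads have $N_1\le N_2$ channels, and $M=N_1+N_2$.

In the ergodic regime the contacts enter only through the average scattering matrix [13]. With no direct transmission between the leads, this can be brought to the form $r=\mathrm{diag}(r_a)$, with $-1<r_a<1$. The channel transparencies are $\Gamma_a=1-r_a^2$.

For an $N$-point lead with coupling constant $\alpha_j$, as in Ref. [3], one has $r_a=(1-\kappa_a)/(1+\kappa_a)$. The $\kappa_a$ are the eigenvalues of the matrix $\frac12\alpha_j f(\mathbf x_k-\mathbf x_l)$, where $f$ is the normalized correlator of the wavefunction. A two-point lead, for example, has $\kappa=\alpha_j(1\pm f)/2$. Correlations within a lead are thus included.

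We use the standard circular model of the energy dependence [14], whose equivalence to the Hamiltonian approach is shown in Ref. [11]. Let $\mathcal U$ be drawn from the circular ensemble of size $M+L$, and set

$$S_0(E)=\mathcal U_{11}-\mathcal U_{12}\,(e^{-i\vartheta}+\mathcal U_{22})^{-1}\,\mathcal U_{21},\qquad \vartheta=\frac{2\pi E}{L\Delta},\tag{1}$$

$$S(E)=r+t\,S_0(1+rS_0)^{-1}t,\qquad t=(1-r^2)^{1/2}.\tag{2}$$

The block $\mathcal U_{11}$ is $M\times M$. The process $S(E)$ is stationary, and one period contains $L$ levels. At fixed energy, the density of $S$ relative to the circular ensemble is the Poisson kernel [15]

$$\mathcal P(S)=\left[\frac{\det(1-r^2)}{|\det(1-rS)|^2}\right]^{p_M},\qquad p_m\equiv1+\tfrac12\beta(m-1).\tag{3}$$

The dimensionless conductance is $g(E)=\mathrm{Tr}\,S_{21}^\dagger S_{21}$, where the indices now label the leads. A peak is a local maximum of $g(E)$. We define $R(g)\,dg$ as the mean number of peaks per level with height in $dg$, in the limit $L\to\infty$ and for noninteger $g$. Since $g(E)$ is a ratio of trigonometric polynomials of degree $L$, we have $\int R\,dg\le2$. Dividing $R$ by this integral gives the normalized distribution.

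We choose energy units in which $\Delta=\beta\pi/2$. We write $x_-=\max(-x,0)$, and use $|\cdot|$ and $\|\cdot\|$ for the Hilbert–Schmidt and operator norms.

## III. Derivatives of the scattering matrix

Factor $S(0)=UV$ into unitary matrices, with $V=U^T$ for $\beta=1$, and write

$$S(E)=U\,\frac{1+iK}{1-iK}\,V,\qquad K(E)=EQ+E^2\,QYQ+O(E^3).\tag{4}$$

Here $Q>0$ is proportional to the time-delay matrix, and the Hermitian matrix $Y$ describes the second derivative. With $\Omega=Q^{-1}$, an equivalent form is

$$\mathcal Z(E)\equiv2iV[S(0)-S(E)]^{-1}U-i=-\frac{\Omega}{E}+Y+O(E).\tag{5}$$

We begin with ideal leads, $r=0$. The law of the whole process (1) is invariant under constant unitary rotations of the channels. As in Ref. [11], it therefore suffices to condition on $S_0(0)=1$. Put

$$\mathcal U=\frac{1+iX}{1-iX},\qquad X=\begin{pmatrix}A&B^\dagger\\B&D\end{pmatrix}.$$

The density of $X$ is proportional to $\det(1+X^2)^{-p_{M+L}}$ [15]. Eliminating the $L$ internal components gives $S_0=(1+iK)/(1-iK)$ with

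$$K=A+e\,B^\dagger(1-eD)^{-1}B,\qquad e=\tan\frac\vartheta2=\frac{2E}{\beta L}+O(E^3).$$

The condition is thus $A=0$, and then

$$Q=\frac{2}{\beta L}B^\dagger B,\qquad Y=(B^\dagger B)^{-1}B^\dagger DB\,(B^\dagger B)^{-1}.$$

Let $W=1+BB^\dagger$. At $A=0$ we have $|\det(X-i)|=|\det(D-iW)|$. The substitution $D=W^{1/2}D'W^{1/2}$ has Jacobian $(\det W)^{p_L}$. It makes $B$ and $D'$ independent, with densities proportional to

$$\det(1+B^\dagger B)^{-p_L-\beta M}\qquad\text{and}\qquad\det(1+D'^2)^{-p_L-\beta M/2}.$$

We now use a property due to Hua [16]. If an $m\times m$ Hermitian matrix has density proportional to $\det(1+D'^2)^{-p_m-s}$, its corner $D_1$ of size $m-1$ has density proportional to $\det(1+D_1^2)^{-p_{m-1}-s}$. Indeed, integration over the last diagonal element leaves a power of $1+b^\dagger(1+D_1^2)^{-1}b$, where $b$ is the rest of the last column. Integration over $b$ then yields the factor $\det(1+D_1^2)^{\beta/2}$.

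Write $B=O(B^\dagger B)^{1/2}$, with $O$ an isometry, and let $Y_0=O^\dagger D'O$. By rotational invariance $Y_0$ is independent of $B$ and is distributed as an $M\times M$ corner of $D'$:

$$P(Y_0)\propto\det(1+Y_0^2)^{-p_M-\beta M/2}.\tag{6}$$

Denote the ideal-lead value of $\Omega$ by $\Omega_0$. The passage from $B$ to $B^\dagger B$ has Jacobian $\det(B^\dagger B)^{\beta(L-M+1)/2-1}$, and inversion has Jacobian $(\det\Omega_0)^{-2p_M}$. We find

$$P(\Omega_0)\propto(\det\Omega_0)^{\beta M/2}\det\Big(1+\frac{2\Omega_0}{\beta L}\Big)^{-p_L-\beta M},$$

$$Y=\Big(1+\frac{2\Omega_0}{\beta L}\Big)^{1/2}Y_0\Big(1+\frac{2\Omega_0}{\beta L}\Big)^{1/2}.\tag{7}$$

As $L\to\infty$, $Y$ tends to $Y_0$ and

$$P(\Omega_0)\propto(\det\Omega_0)^{\beta M/2}e^{-\mathrm{Tr}\,\Omega_0},\qquad\Omega_0>0,\tag{8}$$

which is the law of Ref. [11].

We next restore the barriers. Let an asterisk mark the value at $E=0$, and let $S_{0*}=U_0V_0$. Equation (2) gives

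$$S-S_*=t(1+S_{0*}r)^{-1}(S_0-S_{0*})(1+rS_0)^{-1}t.$$

Inverting this and writing $1+rS_0=1+rS_{0*}+r(S_0-S_{0*})$, we obtain $\mathcal Z=G\mathcal Z_0G'+C$. Here $\mathcal Z_0$ is the function (5) for $S_0$, the matrix $C$ is constant, and

$$G=Vt^{-1}(1+rS_{0*})V_0^{-1},\qquad G'=U_0^{-1}(1+S_{0*}r)t^{-1}U.$$

The identity $(1+S_{0*}r)t^{-1}S_*=(S_{0*}+r)t^{-1}$ shows that $G'=G^\dagger$, so $C$ is Hermitian. For $\beta=1$ we also have $G'=G^T$, so $G$ is real.

The relation between $\mathcal Z$ and $\mathcal Z_0$ is algebraic. We may therefore evaluate it at $S_0=0$, where $\mathcal Z_0=i$ and $S=r$:

$$C+iGG^\dagger=Z\equiv2iV[S(0)-r]^{-1}U-i.\tag{9}$$

Let $\Sigma=GG^\dagger$. Since $\Omega_0$ and $Y_0$ are rotationally invariant, $G$ may be replaced by $\Sigma^{1/2}$. Comparison with Eq. (5) gives the law we need.

*Given $S(0)$, and in the limit $L\to\infty$,*

$$\Omega=\Sigma^{1/2}\Omega_0\Sigma^{1/2},\qquad Y=C+\Sigma^{1/2}Y_0\Sigma^{1/2},\tag{10}$$

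*where $\Omega_0$ and $Y_0$ are independent and have the densities (8) and (6).*

The first relation in Eq. (10) is known [12]; the second is the new ingredient. Two moment bounds follow from the eigenvalue densities. For any $m'\ge0$,

$$\begin{aligned}
&\langle\|Y_0\|^m\rangle<\infty&&\text{if }0\le m<\beta M+1,\\
&\langle\|\Omega^{-1}\|^m\|\Omega\|^{m'}\rangle<\infty&&\text{if }P(\Omega)\propto(\det\Omega)^ke^{-\mathrm{Tr}\,\Omega}\text{ and }m<k+1.
\end{aligned}\tag{11}$$

## IV. Distribution of conductance peaks

We use the polar decomposition [13]

$$S(0)=u\,e^{iT}v,\qquad T=\begin{pmatrix}0&\tau^\dagger\\\tau&0\end{pmatrix}.$$

The matrices $u$ and $v$ are block diagonal, with $v=u^T$ and $\tau$ real for $\beta=1$. The singular values $\chi_k\in[0,\pi/2]$ of $\tau$ give the transmission eigenvalues $\sin^2\chi_k$. In the circular ensemble these have the density

$$\text{const}\times\prod_{k<l}|\sin^2\chi_k-\sin^2\chi_l|^\beta\prod_k(\sin^2\chi_k)^{\beta(N_2-N_1+1)/2-1}.\tag{12}$$

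Choose $U=ue^{iT/2}$ and $V=e^{iT/2}v$. Let $\Lambda$ equal $+1$ on lead 1 and $-1$ on lead 2, so that $\Lambda T=-T\Lambda$. Up to terms of order $E^3$,

$$g(E)=\mathrm{Tr}\big(C_1e^{-2iK}C_2e^{2iK}\big),\qquad C_1=\tfrac12(1+e^{iT}\Lambda),\quad C_2=\tfrac12(1-e^{-iT}\Lambda).$$

The terms of first and second order in $K$ are $2i\,\mathrm{Tr}\,K[C_1,C_2]$ and $2\,\mathrm{Tr}\,[K,C_1][K,C_2]$. Since $2i[C_1,C_2]=\sin2T\equiv J$, at $E=0$ we have

$$\begin{aligned}
g&=\tfrac12\mathrm{Tr}\sin^2T,\qquad g'=\mathrm{Tr}\,QJ,\\
g''&=2\,\mathrm{Tr}\,QJQY+\big|[Q,\Lambda\cos T]\big|^2-\big|[Q,\Lambda\sin T]\big|^2.
\end{aligned}\tag{13}$$

Our general result is the following.

*For any $N_1$, $N_2$ and $r$, the density of peak heights is*

$$R(g)=\frac{\beta\pi}{2}\int dS\;\mathcal P(S)\,\delta\big(g-\tfrac12\mathrm{Tr}\sin^2T\big)\,\big\langle\delta(g')\,(g'')_-\big\rangle_{\Omega_0,Y_0},\tag{14}$$

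*where $dS$ is the normalized circular measure and the derivatives are given by Eqs. (9), (10) and (13).*

This is Rice's formula [17]. Because $Q$ and $Y$ have heavy tails, its use and the limit $L\to\infty$ need justification. Let $F(g)$ be continuous and supported away from the integers. On its support $\mathrm{Tr}\,J^2$ is bounded below, since $J=0$ forces every $\sin^2\chi_k$ to be 0 or 1. At finite $L$, a change of variables and stationarity give, for almost every $\ell$,

$$\frac1L\Big\langle\sum_{g'(E)=\ell,\;g''(E)<0}F(g(E))\Big\rangle=\Delta\,\big\langle F(g)\,\delta(g'-\ell)\,(g'')_-\big\rangle,\tag{15}$$

where the sum runs over one period.

Fix $S$ and $Y_0$, and let $\Phi$ be $(g'')_-$ times the density of $Q$. The flow $Q\to e^{sJ}Qe^{sJ}$ preserves $dQ$, because $\mathrm{Tr}\,J=0$. Along it $\partial_sg'=2\,\mathrm{Tr}\,QJ^2>0$, so

$$\int dQ\,\delta(g'-\ell)\,\Phi=-\int_{g'>\ell}dQ\;\partial_s\frac{\Phi}{2\,\mathrm{Tr}\,QJ^2}.$$

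The last integrand is at most the density of $Q$ times $(1+\|Y_0\|)\|Q\|^2/\mathrm{Tr}\,QJ^2$ times a polynomial in $\|\Omega\|$. This bound is integrable by Eq. (11). For $\beta M>2$ one uses $1/\mathrm{Tr}\,QJ^2\le\|\Omega\|/\mathrm{Tr}\,J^2$. For $M=2$ one uses $J^2\propto1$, which removes a power of $\|Q\|$.

The domination is uniform for large $L$, since $(1+2x/\beta L)^{-\beta L/2}$ decreases with $L$. Hence the right side of Eq. (15) is continuous in $\ell$ and converges as $L\to\infty$.

The same argument with $(g'')_-$ replaced by 1 shows that $g'$ has a bounded density on the support of $F$. By Bulinskaya's lemma [17], there are then almost surely no points with $g'=g''=0$ on this support. The number of terms in the sum is bounded at fixed $L$, so the left side of Eq. (15) is also continuous at $\ell=0$. This proves Eq. (14).

The average over $Y_0$ can be simplified, because $g''$ is linear in $Y_0$. For Hermitian $\mathcal B$ let $\phi(\mathcal B)=\langle e^{i\mathrm{Tr}\,\mathcal BY_0}\rangle$. By the symmetry $Y_0\to-Y_0$,

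$$\langle(\nu+\mathrm{Tr}\,\mathcal BY_0)_-\rangle=-\frac\nu2+\frac1\pi\int_0^\infty\frac{dk}{k^2}\,[1-\phi(k\mathcal B)\cos k\nu].\tag{16}$$

For $\beta=2$, the Harish-Chandra–Itzykson–Zuber integral and Andréief's identity give

$$\phi(\mathcal B)\propto\frac{\det[H^{(k-1)}(b_l)]_{k,l=1}^M}{\prod_{k<l}(b_k-b_l)},\qquad H(b)=\int\frac{e^{iby}\,dy}{(1+y^2)^{2M}},\tag{17}$$

where the $b_l$ are the eigenvalues of $\mathcal B$. The function $H$ is $e^{-|b|}$ times a polynomial in $|b|$, so the average (16) is elementary for every $M$.

## V. Pointlike leads

Let $N_1=N_2=1$, so that $T=\chi\sigma_1$ and $g=\sin^2\chi$. In the circular ensemble $g$ has density $\frac\beta2g^{\beta/2-1}$. The phases of $u$ and $v$ enter only through $\rho_j=r_je^{-i\varphi_j}$, with $\varphi_1,\varphi_2$ independent and uniform.

Equation (9) becomes $Z=2ie^{iT/2}[e^{iT}-\mathrm{diag}(\rho_1,\rho_2)]^{-1}e^{iT/2}-i$. Its Pauli components are $Z_2=0$ and

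$$Z_0=\frac{i(1-\rho_1\rho_2)}{\mathcal D},\qquad Z_1=\frac{(\rho_1+\rho_2)\sin\chi}{\mathcal D},\qquad Z_3=\frac{i(\rho_1-\rho_2)}{\mathcal D},$$

$$\mathcal D=1-(\rho_1+\rho_2)\cos\chi+\rho_1\rho_2.\tag{18}$$

We define

$$\Sigma_\mu=\mathrm{Im}\,Z_\mu,\qquad\Pi=\det\Sigma=\frac{\Gamma_1\Gamma_2}{|\mathcal D|^2},\qquad b^2=\Pi+\Sigma_1^2.$$

The Poisson kernel is $\Pi^{1+\beta/2}$.

Write $\Omega=\omega_0+\sum_k\omega_k\sigma_k$, with $\omega_2=0$ for $\beta=1$. The condition $g'=0$ means $\omega_1=0$, and then $Q\sigma_1Q=\sigma_1\det Q$. Introduce $z=(\omega_2,\omega_3)/\sqrt{\det\Omega}$, which has $\beta$ nontrivial components. Equation (13) gives

$$\delta(g')(g'')_-=2\,\delta(\omega_1)\big(\tfrac12\mathrm{Tr}\,\sigma_1Y+z_2^2\cot\chi-z_3^2\tan\chi\big)_-.$$

The matrix $\frac12\Sigma^{1/2}\sigma_1\Sigma^{1/2}$ has eigenvalues $b_+$ and $-b_-$, where $b_\pm=(b\pm\Sigma_1)/2$. The average of the bracket over $Y_0$ is therefore

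$$\Psi=\langle(\nu+b_+Y_{0,11}-b_-Y_{0,22})_-\rangle,\qquad\nu=\mathrm{Re}\,Z_1+z_2^2\cot\chi-z_3^2\tan\chi.$$

The density of $\Omega$ is $n_\beta\,\Pi^{-1-3\beta/2}(\det\Omega)^\beta e^{-\mathrm{Tr}\,\Sigma^{-1}\Omega}$, with $n_1=8/(3\pi)$ and $n_2=1/(6\pi)$ for the measure $\prod d\omega_\mu$. On the plane $\omega_1=0$ put $m=\sqrt{\det\Omega}$. The volume element is $m^\beta dm\,d^\beta z/\sqrt{1+z^2}$, and

$$\mathrm{Tr}\,\Sigma^{-1}\Omega=2mh/\Pi,\qquad h=\Sigma_0\sqrt{1+z^2}-\Sigma_3z_3.$$

The integral over $m$ equals $(3\beta)!\,(\Pi/2h)^{3\beta+1}$. Collecting factors, we obtain

$$R(g)=k_\beta\,g^{\beta/2-1}\int\frac{d\varphi_1d\varphi_2}{4\pi^2}\;\Pi^{2\beta+1}\int\frac{d^\beta z}{\sqrt{1+z^2}}\;\frac{\Psi}{h^{3\beta+1}},\qquad k_1=\frac12,\quad k_2=\frac{15}8.\tag{19}$$

For the rest of this section we take $\beta=2$, unless stated otherwise. In Eq. (17),

$$H(x)\propto e^{-|x|}(|x|^3+6x^2+15|x|+15),\qquad H'(x)\propto-xe^{-|x|}(x^2+3|x|+3).$$

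Let $\eta=(b_+Y_{0,11}-b_-Y_{0,22})/b$ and $\lambda=\Pi/b^2=4b_+b_-/b^2$. Expanding the determinant gives, for $k>0$,

$$\langle e^{ik\eta}\rangle=e^{-k}\Big[1+k+\Big(\frac13+\frac\lambda{10}\Big)k^2+\frac{\lambda k^3}{10}+\frac{\lambda^2k^4}{80}+\frac{\lambda^3k^5}{1440}\Big].$$

Equation (16) then yields $\Psi=b\,\psi_\lambda(\nu/b)$, where

$$\psi_\lambda(x)=\frac1\pi\left\{1-x\,\mathrm{arccot}\,x-\mathrm{Re}\Big[\Big(\frac13+\frac\lambda{10}\Big)\zeta+\frac{\lambda\zeta^2}{10}+\frac{\lambda^2\zeta^3}{40}+\frac{\lambda^3\zeta^4}{240}\Big]\right\}.\tag{20}$$

Here $\zeta=1/(1-ix)$ and $0<\mathrm{arccot}\,x<\pi$.

Equations (18)–(20) give the peak distribution for arbitrary barriers. For ideal leads they reduce to

$$R(g)=\frac{15}8\int\frac{d^2z}{(1+z^2)^4}\;\psi_1\Big(z_2^2\sqrt{\tfrac{1-g}{g}}-z_3^2\sqrt{\tfrac g{1-g}}\Big).$$

As a check, we evaluate Eq. (19) to leading order at weak coupling, $r_j\simeq1-\alpha_j$, with $g$ fixed. The phase integral concentrates near $(0,\pi)$ and $(\pi,0)$. There

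$$\mathcal D\simeq\gamma_\pm+ix,\qquad\gamma_\pm=\alpha_1+\alpha_2\pm(\alpha_1-\alpha_2)\cos\chi,$$

with $x$ linear in the phases. One finds $\Sigma_0\simeq|\Sigma_3|\simeq2\gamma_\pm/|\mathcal D|^2$ and $d\varphi_1d\varphi_2\simeq|\mathcal D|^2dx\,d\Sigma_1/(2\gamma_\pm\sin\chi)$. The relevant $z_3$ are large, so $\Psi\simeq z_3^2\tan\chi$. A hyperbolic rotation of $(\sqrt{1+z^2},z_3)$ gives

$$\int\frac{d^2z}{\sqrt{1+z^2}}\,\frac{z_3^2}{h^7}=\frac{\pi(\Sigma_0^2+6\Sigma_3^2)}{12\,b^9}.$$

Using $\int d\Sigma_1\,b^{-9}=32/(35\Pi^4)$ and integrating over $x$, we get

$$R(g)\simeq\frac{\alpha_1\alpha_2}{\sqrt{1-g}}\Big(\frac1{\gamma_+^2}+\frac1{\gamma_-^2}\Big).\tag{21}$$

This is the resonance law of Refs. [2,3], including its normalization and its dependence on the asymmetry.

Equation (21) tends to a nonzero constant as $g\to0$, but the exact distribution does not. At fixed barriers and $\chi\to0$ we have $Z_1\to0$, $\lambda\to1$ and $b\to\Pi^{1/2}$. Rescale $z_2$ by $\sqrt\chi$ and use

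$$\int dz_2\,(b\eta+z_2^2/\chi)_-=\tfrac43\sqrt\chi\,(b\eta_-)^{3/2},\qquad\int\frac{dz_3}{\sqrt{1+z_3^2}\;h^7}\bigg|_{z_2=\chi=0}=\frac{5\pi}{16\,\Pi^{7/2}}.$$

Dominated convergence applies, since $h\ge\text{const}\sqrt{1+z^2}$ and $\eta$ has bounded variance. Thus

$$R(g)\simeq\frac{25\pi}{32}\,\langle\eta_-^{3/2}\rangle\,\langle\Pi^{9/4}\rangle_\varphi\;g^{1/4}.$$

The characteristic function at $\lambda=1$ gives

$$\langle\eta_-^{3/2}\rangle=\frac{3\sqrt2}{8\sqrt\pi}\int_0^\infty\frac{dk}{k^{5/2}}\big(1-\langle e^{ik\eta}\rangle\big)=\frac{663\sqrt2}{10240}.$$

At $\chi=0$ we have $\Pi=\prod_j\Gamma_j/|1-\rho_j|^2$, and each phase average is Laplace's integral for a Legendre function. Therefore

$$R(g)\simeq\frac{3315\sqrt2\,\pi}{65536}\;P_{5/4}\Big(\frac2{\Gamma_1}-1\Big)\,P_{5/4}\Big(\frac2{\Gamma_2}-1\Big)\;g^{1/4}\qquad(g\to0).\tag{22}$$

For $\beta=1$ the variable $z_2$ is absent, and Eq. (19) gives a positive constant times $g^{-1/2}$.

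## VI. $N$-point leads

We now find the small-height behavior for leads of any size, in both symmetry classes. Define

$$n=\beta N_1N_2,\qquad a_1=\frac{n-1}2,\qquad a_0=\frac{\beta(3N_1+N_2)}2=\frac{\beta M}2+\beta N_1.\tag{23}$$

*For any fixed $r$, as $g\to0$,*

$$R(g)=g^{\mu+o(1)},\qquad\mu=\frac{n+\min(a_0,a_1)}2-1.\tag{24}$$

*If $a_1<a_0$, then $R(g)/g^\mu$ stays between two positive constants.*

The case $n=1$ was settled in Sec. V, so we assume $n\ge2$. In this section $c$ and $C$ denote positive constants independent of $g$.

We first remove the barriers. For fixed $r$, the quantities $\mathcal P(S)$, $Z$ and $\Sigma^{\pm1}$ are bounded uniformly in $S$, and $\mathcal P$ is bounded below. The density of $Y$ is proportional to $|\det(Y-Z)|^{-2p_M-\beta M}$, so it lies between constant multiples of Eq. (6). The density of $\Omega$ lies between constant multiples of two rescaled copies of Eq. (8). The integrand $\delta(g')(g'')_-$ is nonnegative and homogeneous in $Q$. Consequently

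$$c\,R_{\rm ideal}(g)\le R(g)\le C\,R_{\rm ideal}(g)$$

at all heights, and we may set $r=0$.

Put $g=\epsilon^2$, $w=Q_{21}$ and $J_{21}=2j$. We regard $w$ and $j$ as vectors in $\mathbb R^n$, with $j\cdot w=\mathrm{Re\,Tr}\,j^\dagger w$, so that $g'=4j\cdot w$. After averaging $\tau$ over rotations within the leads, Eq. (12) says that $j$ has a smooth positive density near the origin. Also $g=|j|^2+O(|j|^4)$. Hence $R(g)$ lies between constant multiples of $\epsilon^{n-2}I$, where

$$I=\frac1\epsilon\int d\hat\jmath\;\big\langle\delta(\hat\jmath\cdot w)\,(g'')_-\big\rangle\tag{25}$$

and $\hat\jmath$ runs over the unit sphere. We must show that $I$ has exponent $\min(a_0,a_1)$ in $\epsilon$.

Let $\Omega_1=(Q_{11})^{-1}$, $\Omega_2=\Omega_{22}$ and $\xi=-\Omega_2^{-1/2}\Omega_{21}$. Then $\det\Omega=\det\Omega_1\det\Omega_2$ and $\mathrm{Tr}\,\Omega=\mathrm{Tr}\,\Omega_1+\mathrm{Tr}\,\Omega_2+|\xi|^2$. By Eq. (8) the three matrices are independent, with densities proportional to

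$$(\det\Omega_1)^{\beta M/2}e^{-\mathrm{Tr}\,\Omega_1},\qquad(\det\Omega_2)^{\beta(M+N_1)/2}e^{-\mathrm{Tr}\,\Omega_2},\qquad e^{-|\xi|^2}.$$

Block inversion gives

$$w=\Omega_2^{-1/2}\xi\,\Omega_1^{-1},\qquad Q_{22}=\Omega_2^{-1}+w\,\xi^\dagger\Omega_2^{-1/2}.\tag{26}$$

Set

$$x_i=\|\Omega_i^{-1}\|,\qquad y=1+\|Y\|,\qquad q=\|Q\|+|\xi|\,x_1x_2^{1/2}.$$

According to Eq. (11), the moments of $x_1$ are finite below order $1+\beta M/2$, and those of $x_2$ below order $1+\beta(M+N_1)/2$. This remains true with any additional powers of $\|\Omega_1\|$ and $\|\Omega_2\|$.

For small $T$, Eq. (13) reads $g''/8=|w|^2+j\cdot(QYQ)_{21}+O(\epsilon^2\|Q\|^2)$. Inserting Eq. (26), we have

$$\frac{g''}8=|w|^2+j\cdot\big(\Omega_2^{-1}Y_{21}\Omega_1^{-1}\big)+O\big(\epsilon\,yq\,|w|+\epsilon^2q^2\big).\tag{27}$$

*Upper bound.* Fix $a$ with $0<a\le a_1$ and $a<a_0$. We show that $I\le C\epsilon^a$.

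Let $d_1^2=\epsilon\,yx_1x_2$ and $d_2=\epsilon\,yq$. Equation (27) implies $g''\ge4|w|^2-Cd_1^2-Cd_2^2$. Since $\int d\hat\jmath\,\delta(\hat\jmath\cdot w)\propto1/|w|$,

$$I\le\frac C\epsilon\sum_{i=1,2}\Big\langle\frac{d_i^2}{|w|}\,\mathbf 1(|w|<Cd_i)\Big\rangle.\tag{28}$$

Fix $\Omega_1$ and $\Omega_2$ and work in their eigenbases. The entries $w_{kl}$ are then independent Gaussians of scale $s_{kl}=\lambda_k^{1/2}\mu_l$, where $\lambda_k$ and $\mu_l$ are the eigenvalues of $\Omega_2^{-1}$ and $\Omega_1^{-1}$. One row, with $N_1$ entries, carries the factor $x_2^{1/2}$. One column, with $N_2$ entries, carries the factor $x_1$. All negative powers of the $\lambda_k$ and $\mu_l$ are bounded by powers of $\|\Omega_2\|$ and $\|\Omega_1\|$.

For any weights $\theta_{kl}\in[0,1]$,

$$\mathrm{Prob}(|w|<d)\le\prod_{kl}\mathrm{Prob}(|w_{kl}|<d)\le C\prod_{kl}(d/s_{kl})^{\beta\theta_{kl}}.$$

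Choose $\beta\sum\theta_{kl}=2a+1$, which is possible because $2a+1\le n$. Summing over dyadic shells in $|w|$, we bound the term $i=1$ of Eq. (28) by

$$C\epsilon^a\Big\langle(yx_1x_2)^{1+a}\prod_{kl}s_{kl}^{-\beta\theta_{kl}}\Big\rangle.$$

The moment of $y$ is finite, because $a<a_0\le\beta M$. For the remaining factors there are two cases.

- If $2a+1<\beta(M-1)$, then $a<\beta M/2$, and the moments of $x_1$ and $x_2$ are finite as they stand.
- Otherwise take $\theta=1$ on the distinguished row and column. This leaves $x_1^{1+a-\beta N_2}x_2^{1+a-\beta N_1/2}$, which is integrable because $a<a_0$ and $N_1\le N_2$.

For the term $i=2$, let $a'=\max(a,1)$, so that $a'<\min(n,a_0)$. This term is at most

$$C\epsilon^{a'}\langle y^{1+a'}\rangle\,\big\langle q^{1+a'}|w|^{-a'}\big\rangle,\qquad q\le x_1\big(1+|\xi|x_2^{1/2}\big)+\|Q_{22}\|.$$

Use $|w|^{-a'}\le\prod|w_{kl}|^{-\beta\theta_{kl}}$ with $\beta\sum\theta_{kl}=a'$ and every $\theta_{kl}<1$. The Gaussian integral over $\xi$ then converges. We can place a total weight arbitrarily close to $\min(a',\beta N_2)$ on the distinguished column.

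For the first part of $q$, the remaining power of $x_1$ is arbitrarily close to $\max(1,\,1+a'-\beta N_2)$, and the power of $x_2$ is at most $(1+a')/2$. Both are integrable. The part $\|Q_{22}\|$ is treated like $x_1=\|Q_{11}\|$, with the leads exchanged. It requires $a'-\beta N_1<\beta M/2$, which is the condition $a'<a_0$. This proves $I\le C\epsilon^a$.

*Lower bound.* Take $x\ge2$ with $\epsilon x\le\delta$, where $\delta$ is a small constant. Restrict the average to configurations in which the smallest eigenvalue of $\Omega_2$ lies in $[1/(2x),1/x]$ and all other eigenvalues of $\Omega_1$ and $\Omega_2$ lie in $[1,2]$. These have probability at least $c\,x^{-1-\beta(M+N_1)/2}$.

For each such configuration there is a set of $(\hat\jmath,Y)$, of measure at least $c$, on which $\|Y\|\le1$ and

$$j\cdot(\Omega_2^{-1}Y_{21}\Omega_1^{-1})\le-c_1\epsilon x.$$

To obtain it, require the distinguished row of $Y_{21}$ to have norm at least $1/4$, and take $\hat\jmath$ in a cap opposite to $\Omega_2^{-1}Y_{21}\Omega_1^{-1}$.

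Now restrict $w$ to the ball $|w|^2\le c_1\epsilon x/4$. There $|\xi|\le C$ and $q\le Cx$, so the remainder in Eq. (27) is $O((\epsilon x)^{3/2})$. For small $\delta$ it follows that $(g'')_-\ge c\,\epsilon x$. The density of $w$ on the ball is at least $c\,x^{-\beta N_1/2}$. The section $\hat\jmath\cdot w=0$ has volume $c\,(\epsilon x)^{a_1}$. Altogether,

$$I\ge c\,\epsilon^{a_1}x^{a_1-a_0}.\tag{29}$$

The choice $x=2$ gives $I\ge c\,\epsilon^{a_1}$, and the choice $x=\delta/\epsilon$ gives $I\ge c\,\epsilon^{a_0}$. Together with the upper bound, this proves Eq. (24) and the statement following it.

The two choices of $x$ describe two kinds of small peak. The first is a shallow maximum of the smooth background, with delay times of ordinary size. The second involves one delay time of order $g^{-1/2}$, as occurs near a very narrow resonance.

For the setting of Ref. [3], with $\beta=2$ and $N$ points in each lead, Eq. (24) gives

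$$\mu=\begin{cases}(6N^2-5)/4,&N\le4,\\ N^2+2N-1,&N\ge5.\end{cases}\tag{30}$$

Thus $\mu=1/4$ for pointlike leads and $\mu=19/4$ for two-point leads with any $|f|<1$. The corresponding resonance exponents are $0$ and $1$.

## VII. Conclusions

We have obtained the zero-temperature distribution of conductance peak heights for a chaotic dot with arbitrary contacts. The calculation rests on the factorization (10). Given the scattering matrix, its first and second energy derivatives are described by two independent matrices with explicit densities.

For pointlike leads in the unitary class, the result is a fourfold integral of elementary functions, and a twofold one for ideal contacts. For extended leads it is an integral over $M\times M$ matrices, which we have not reduced to closed form.

At small heights the exponent depends only on the channel numbers and the symmetry class. It grows quadratically with the size of the leads, and it changes form where $\beta N_1N_2-1=\beta(3N_1+N_2)$. From that point on, our bounds fix the exponent but leave possible logarithmic factors undetermined.

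The law $g^{N-1}$ of Ref. [3] is obtained when the coupling is sent to zero first. The limits of weak coupling and small height therefore do not commute.

Interactions, absorption and thermal broadening are not included. The results apply most directly to coherent dots without Coulomb blockade and to low-loss microwave cavities. There they predict the statistics of the maxima of a transmission trace from the average reflection amplitudes alone, with no need to resolve individual resonances.
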